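# The exact Hausdorff measure of geodesics in critical long-range percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be the critical long-range percolation metric on $\mathbb R^d$, with distance exponent $\theta$. We prove that, almost surely, the Hausdorff measure of every geodesic in the gauge $r^\theta(\log\log(1/r))^{(1-\theta)/d}$ is a deterministic positive multiple of its length. We also show that distances have absolutely continuous laws, determine their upper tail exponent, and bound the number of geodesics between all pairs of points simultaneously.

## 1. Introduction

Fix $d\ge1$ and $\beta>0$. Let $\mathcal E$ be the Poisson process of edges $\{u,v\}\subset\mathbb R^d$ with intensity $\nu=\beta|u-v|^{-2d}\,du\,dv$. Contracting the unit cubes of the grid gives critical long-range percolation on $\mathbb Z^d$. Its distances at scale $n$ are of order $n^\theta$, where $\theta=\theta(d,\beta)\in(0,1)$ (Ding–Sly [DS] for $d=1$, Bäumler [B1] in general). Ding, Fan and Huang [DFH1] proved that the rescaled distances converge to a pseudometric $D$ on $\mathbb R^d$.

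A *geodesic* of length $T$ is a map $P:[0,T]\to\mathbb R^d$ with $D(P(s),P(t))=|s-t|$. We identify geodesics that have the same projection to $X=\mathbb R^d/\{D=0\}$.

**Previous results.** To my knowledge, the best results on the questions considered here are the following. Ding, Fan and Huang [DFH2] proved that:

- almost surely every nontrivial geodesic has Euclidean Hausdorff dimension $\theta$;
- for fixed $x\ne y$, the law of $D(x,y)$ has no atoms;
- two fixed points are almost surely joined by a unique geodesic.

Bäumler [B1, Section 6] proved that rescaled lattice distances have uniformly bounded stretched exponential moments of every order below $1/(1-\theta)$, and of no order above $d/(1-\theta)$. The intermediate range is stated as open in [B2].

**New results.** Put
$$p=\frac d{1-\theta},\qquad \varphi(r)=r^\theta\Big(\log\log\frac1r\Big)^{1/p}\quad(r\text{ small}),$$
and let $H$ be the Euclidean Hausdorff measure with gauge $\varphi$.

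**Theorem 1.** There is a constant $\kappa=\kappa(d,\beta)\in(0,\infty)$ such that, almost surely, every geodesic $P:[0,T]\to\mathbb R^d$ satisfies
$$H(P([0,T]))=\kappa T.$$

In particular, the length of a geodesic is determined by its range, and its $\theta$-dimensional Hausdorff measure is zero.

**Theorem 2.**

(a) For $x\neq y$, the law of $D(x,y)$ is absolutely continuous.

(b) For $|x|=1$ and $t\ge1$, we have $e^{-Ct^p}\le \mathbb P(D(0,x)>t)\le Ce^{-ct^p}$.

The upper bound also holds on the lattice (Section 3), which answers Bäumler's question.

**Theorem 3.** Almost surely, the following hold.

(a) For every geodesic $P$ of length $T$ and all $0<s<t<T$, the restriction $P|_{[s,t]}$ is the only geodesic between its endpoints.

(b) Any two points are joined by at most $C(d,\beta)$ geodesics.

Uniqueness does fail for some pairs. If $e$ is an edge, the midpoint of an $(\mathcal E\setminus\{e\})$-geodesic between its endpoints has two geodesics to $e$. We do not determine $\kappa$ or the optimal bound in (b).

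**Method and related work.** The main step is Lemma 11. It forces all geodesics through a prescribed local configuration, at a rate polynomial in its probability. We use this to tile geodesics, first by unusually slow segments and then by segments with a prescribed ratio of Hausdorff measure to length.

Forcing geodesics through local configurations is an idea used in [GM, DFH1, BK1, BK2]. Analogues of Theorem 3 for Liouville quantum gravity are in [BK1, G]. The dilations of Section 4 play the role of the perturbation of the field in [MQ]. For $d=1$, $\varphi$ is the Taylor–Wendel gauge for the range of a stable subordinator [TW]. A counterpart of Theorem 1 for SLE appears in [SLE]. No result of [DFH2] is used below.

## 2. Preliminaries

Constants $c,C$ depend only on $d,\beta$. Constants in $O(\cdot)$ may also depend on the realization, the geodesic and other fixed data. A sequence is *negligible* if it is $O(k^{-A})$ for every $A$.

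Write $K_r(z)=z+[-r,r]^d$ and $K_r=K_r(0)$. Cubes are closed, $Q^\circ$ is the interior of $Q$, and $\lambda Q$ is its concentric dilate. An *$r$-cube* is a cube of the grid $r\mathbb Z^d$, and a *level-$k$ cube* is a $2^{-k}$-cube. Let $\mathcal E_V$ be the set of edges with both endpoints in $V$, and let $\pi:\mathbb R^d\to X$ be the projection. Probability spaces are completed. For the Mecke formula and the Harris inequality, see [LP].

### Results used

An *$n$-chain* is a finite concatenation of straight segments and edges longer than $1/n$. Its cost is the total length of its segments. Let $d_n(x,y)$ be the infimal cost of an $n$-chain from $x$ to $y$.

**(I1)** [DFH1, Definition 1.3, Lemma 1.6, Theorems 1.4, 1.5, 1.9, 1.10]. There are constants $a_n\asymp n^{\theta-1}$ such that, along a deterministic subsequence, $a_n^{-1}d_n\to D$ locally uniformly, almost surely. The limit is a continuous pseudometric, any two points are joined by a geodesic, and $D(0,K_1^c)>0$. The $D$-diameter of $[0,1]^d$ has a finite exponential moment, and $D(\lambda\cdot+z,\lambda\cdot+z)$ has the law of $\lambda^\theta D$. The rescaled lattice distances, divided by suitable constants of order $n^\theta$, converge to $D$ in law, locally uniformly.

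**(I2)** [B1, Theorem 6.1]. If $\Delta_n$ is the diameter of the lattice graph induced on $\{0,\dots,n-1\}^d$, then $\sup_n\mathbb E\exp(\Delta_n/n^\theta)<\infty$.

**(I3)** [B2, Theorem 1.1]. For all large integers $n,m$, the graph ball of radius $n$ about the origin has at least $Cmn^{d/\theta}$ vertices with probability at most $1.5^{-m}$.

Limits of chains are taken along the subsequence in (I1). For any edge configuration $\omega$, set $D^\omega=\liminf a_n^{-1}d_n^\omega$. This is decreasing in $\omega$. By scaling and monotonicity, $D(0,K_R^c)\to\infty$ almost surely, so $D$-balls are bounded.

The volume of an open ball is lower semicontinuous under locally uniform convergence of pseudometrics. Hence (I1) and (I3) give
$$\mathbb P\big(\operatorname{Leb}\{y:D(z,y)<s\}>ts^{d/\theta}\big)\le Ce^{-ct}.\tag{1}$$

**Lemma 4.** There is an integer $b=b(d,\beta)$ such that, for $M\ge r>0$ and $t\ge2$, the following hold with probability at least $1-C(M/r)^de^{-ct}$.

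(i) Each $r$-cube meeting $K_M$ has $D$-diameter at most $tr^\theta$ and touches at most $t$ edges longer than $r$.

(ii) Each subset of $K_M$ of $D$-diameter at most $r^\theta$ meets at most $t^b$ $r$-cubes.

*Proof.* Scale to $r=1$. Part (i) follows from (I1), Poisson tails and a union bound. By (1), we may also assume that the $D$-ball of radius $3t$ about the centre of each of these cubes has volume at most $t(3t)^{d/\theta}\le t^b$. All cubes meeting a set as in (ii) lie in one such ball. ∎

By Borel–Cantelli, almost surely:

**(U)** For every $M$ and all large $k$, statements (i) and (ii) hold with $r=2^{-k}$ and $t=k^2$.

**Lemma 5.** Almost surely, the classes of $\{D=0\}$ with more than one point are exactly the edges.

*Proof.* If we add a fixed edge $\{u,v\}$, the distance from $u$ to $y$ becomes $\min(D(u,y),D(v,y))$, as one sees from the chains. By (I1), almost surely this is positive for all $y\notin\{u,v\}$. By the Mecke formula, every edge is a whole class.

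Suppose that $D(x,y)=0$, where $x\ne y$ and $x$ is not an endpoint of an edge. Take $n$-chains from $x$ to $y$ of cost $o(a_n)$, and stop them on leaving a small ball about $x$. For each $\varepsilon>0$, only finitely many edges longer than $\varepsilon$ touch that ball. So the stopped chains are uniformly bounded, and $D(x,\cdot)\to0$ uniformly on them.

Each fixed edge is at positive $D$-distance from $x$, so the longest edge of the stopped chain has length tending to zero. A subsequential Hausdorff limit is therefore a nontrivial continuum in the class of $x$. It meets at least order $2^k$ level-$k$ cubes, contradicting (U). ∎

Thus $D$ determines $\mathcal E$, and the scaling property in (I1) holds jointly for $(\mathcal E,D)$.

### Paths and locality

Call $\omega$ *regular* if finitely many edges longer than any given $\varepsilon$ touch each bounded set, $a_n^{-1}d_n^\omega$ converges locally uniformly, $D^\omega$-balls are bounded, and the conclusion of Lemma 5 holds.

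For regular $\omega$ and $z\in\mathbb R^d$, let $U$ be the union of the open Euclidean balls of radius $r$ about the one or two points of the class $\pi(z)$. For all small $r$:

**(∗)** The balls have disjoint closures, no edge other than $\pi(z)$ joins them, and $D(z,U^c)>0$.

A *path* of duration $T$ is a càdlàg map $P:[0,T]\to\mathbb R^d$ with $D(P(s),P(t))\le|s-t|$. Each jump $\{P(t-),P(t)\}$ is an edge, which $P$ is said to *use*. The *trace* of $P$ is the closure of its range. Paths can be concatenated and reversed, taking càdlàg versions.

Every injective 1-Lipschitz curve $\gamma$ in $X$ is the projection of a path. To see this, apply (∗) at $\gamma(t)$. For $s$ slightly larger than $t$, the class $\gamma(s)$ lies in a single ball. This ball is locally constant in $s$, hence constant. So $\gamma(s)$ converges, as $s\downarrow t$, to a point $P(t)$ of $\gamma(t)$. Left limits exist for the same reason.

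We therefore regard geodesics as paths. This changes their ranges only by countable sets.

By (U), for all large $k$, every path of duration $T$ in $K_M$ satisfies
$$\#\{\text{level-}k\text{ cubes met}\}\le (T2^{k\theta}+1)k^{2b}.\tag{2}$$
Since $\theta<1$, finite unions of traces are totally disconnected. If the path uses no edge longer than $2^{-k}$, its coordinate projections have no gap longer than $2^{-k}$. In that case its sup-norm diameter satisfies
$$\operatorname{diam}_\infty P\le 2^{1-k}(T2^{k\theta}+1)k^{2b}.\tag{3}$$

**Lemma 6.** Let $\omega,\omega'$ be regular, and let $P$ be an $\omega$-path using only edges of $\omega'$. Suppose each point of its trace has a neighbourhood $B$ with $\omega_B=\omega'_B$. Then $P$ is an $\omega'$-path.

*Proof.* Take $z$ and $U$ as in (∗), and let $B$ be the ball about $z$. Suppose $x,y\in B$ are within $D$-distance $D(z,U^c)/4$ of $z$. For large $n$, a nearly optimal $n$-chain from $x$ to $y$ stays in $U$. Indeed, its first point outside $U$ would lie in a fixed bounded set, where the convergence is uniform. We may assume that the chain uses no edge twice, and then it stays in $B$. So $D^\omega(x,y)$ depends only on $\omega_B$.

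It follows that $D^\omega=D^{\omega'}$ near $(z,z)$, for each $z$ in the trace. The jumps of $P$ have zero $D^{\omega'}$-length. Hence $P$ is locally, and therefore globally, 1-Lipschitz for $D^{\omega'}$. ∎

So the paths in a compact set $V$ are determined by the edges in any neighbourhood of $V$. Kolmogorov's zero–one law, applied conditionally on $\mathcal E_V$, gives:

**(Loc)** Events about the paths in $V$ are almost surely determined by $\mathcal E_V$.

Let $D_V(x,y)$ be the infimal duration of a path in $V$ from $x$ to $y$. This satisfies the triangle inequality, dominates $D$, and vanishes on the edges of $\mathcal E_V$. A path in $V$ is *$V$-optimal* if its duration equals the $D_V$-distance between its ends. Pieces of optimal paths are optimal, and geodesics in $V$ are $V$-optimal. An optimal path has injective projection, so it uses no edge twice.

For a cube $Q$, put $Y_Q=\sup_{x,y\in Q}D_Q(x,y)$.

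**Lemma 7.** If $Q$ has side $r$, then $\mathbb E\exp(cY_Q/r^\theta)\le C$.

*Proof.* Take $Q=[0,1]^d$ and realize the lattice model by contracting the $1/n$-cubes. Any $x,y\in Q$ are joined by an $n$-chain in $Q$ of cost at most $C(\Delta_n+1)/n$. Parametrized by cost divided by $a_n$, these chains are 1-Lipschitz for $D$ up to a uniform additive error $o(1)$.

By Arzelà–Ascoli, some curve in $\pi(Q)$ from $\pi(x)$ to $\pi(y)$ has length at most $C\liminf n^{-\theta}\Delta_n$. A shortest such curve is injective and lifts to a path in $Q$. Thus $Y_Q\le C\liminf n^{-\theta}\Delta_n$. Apply (I2) and Fatou's lemma. ∎

In particular, the maximum of $Y_Q$ over the level-$k$ cubes in a bounded set tends to zero almost surely.

## 3. The upper tail

Theorem 2(b) follows by scaling from the next result.

**Proposition 8.** For $t\ge1$,
$$\mathbb P(Y_{[0,1]^d}>t)\le Ce^{-ct^p},\qquad \mathbb P\big(D(K_1,(K_2^\circ)^c)> t\big)\ge e^{-Ct^p}.$$

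*Proof.* For the first bound we average over segments and then chain, as in the proof of Morrey's inequality. Let $m_Q$ be the average of $D_Q$ over $Q\times Q$.

Divide $Q=[0,1]^d$ into $n^d$ cubes $Q'$. Then $D_Q(x,y)$ is at most the sum of $Y_{Q'}$ over the cubes meeting the segment $[x,y]$. For independent uniform $x,y$, this segment meets a given $Q'$ with probability at most $Cn^{1-d}$. Indeed, if $z$ is the centre of $Q'$, the probability given $x$ is at most $C(n|x-z|)^{1-d}$, and we integrate over $x$. Hence
$$m_Q\le Cn^{1-d}\sum_{Q'}Y_{Q'}.$$
The variables $n^\theta Y_{Q'}$ are i.i.d. by (Loc). Lemma 7 and Chernoff's bound give $\mathbb P(m_Q>Cn^{1-\theta})\le e^{-n^d}$ for every $n$. Therefore $\mathbb P(m_Q>t)\le Ce^{-ct^p}$.

Given $x\in Q$, take nested level-$j$ cubes $Q_j\ni x$ with $Q_0=Q$, and independent uniform points $\xi_j\in Q_j$. The average of $D_Q(\xi_j,\xi_{j+1})$ is at most $2^dm_{Q_j}$, and $D_Q(x,\xi_j)\le Y_{Q_j}\to0$. Thus
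$$Y_Q\le 2^{d+1}\sum_{j\ge0}\ \max_{Q'\subset Q\text{ of level }j}m_{Q'}.$$
By scaling, the $j$th maximum exceeds $t2^{-j\theta/2}$ with probability at most $C2^{jd}\exp(-ct^p2^{jp\theta/2})$. Summing over $j$ proves the first bound.

For the second, let $Q$ be a $1/n$-cube. With positive probability no edge joins $Q$ to the closure of $(3Q)^c$. By Lemma 5 and scaling, there is $\delta>0$, independent of $n$, such that the decreasing event $\{D(Q,(3Q)^c)>\delta n^{-\theta}\}$ has probability at least $\delta$.

By the Harris inequality, these events hold for all $Q\subset K_2$ with probability at least $\delta^{(4n)^d}$. In that case a geodesic at a point of $K_2$ moves by at most $2/n$ in sup-norm during time $\delta n^{-\theta}$. Hence $D(K_1,(K_2^\circ)^c)\ge(n/2-1)\delta n^{-\theta}$. Take $n$ to be a large multiple of $t^{1/(1-\theta)}$, rounded up. ∎

**The lattice bound.** The first argument applies to a lattice box of side $2^m$, with (I2) in place of Lemma 7. Subdivide using powers of two $n\le2^m$, and stop the chaining at single vertices. Larger $n$ are not needed because $\Delta_{2^m}\le d2^m$. Any box is a union of $2^d$ boxes whose side is a power of two. Hence $\mathbb P(\Delta_n>tn^\theta)\le Ce^{-ct^p}$ for all $n$.

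## 4. Absolute continuity

Let $V=V_1\cup V_2$, where $V_1,V_2$ are disjoint finite unions of rational cubes. Let $\Phi$ act on $V_i$ as a dilation of ratio $\lambda_i$, and suppose $\Phi V_1\cap\Phi V_2=\emptyset$. Transform paths in $V$ by applying $\Phi$ and multiplying the time spent in $V_i$ by $\lambda_i^\theta$.

**(Dil)** The transformed family of paths in $V$ and the family of paths in $\Phi V$ have mutually absolutely continuous laws.

Indeed, the paths in $V$ are the finite concatenations of paths in $V_1$, paths in $V_2$, and edges between these sets. The three ingredients are independent by (Loc). The first two transform exactly in law, by scaling. The third is a Poisson process of finite intensity with positive density, and all such processes on $\Phi V_1\times\Phi V_2$ have equivalent laws.

*Proof of Theorem 2(a).* Almost surely $D(x,y)>0$. Suppose that $\mathbb P(D(x,y)\in\mathcal N)>0$ for a Lebesgue-null Borel set $\mathcal N\subset(0,\infty)$.

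The trace of a geodesic is compact and totally disconnected. By countable additivity, there are deterministic $V_1\ni x$, $V_2\ni y$ and $\varepsilon>0$ such that, with positive probability, $D(x,y)\in\mathcal N$ and $V$ contains the $\varepsilon$-neighbourhood of a geodesic from $x$ to $y$.

Let $\Phi_\lambda$ dilate $V_1$ about $x$ and $V_2$ about $y$, both by $\lambda$. For all $\lambda$ in a deterministic interval about $1$, that geodesic lies in $\Phi_\lambda V$. Hence $\mathbb P(D_{\Phi_\lambda V}(x,y)\in\mathcal N)>0$. By (Dil),
$$\mathbb P(\lambda^\theta D_V(x,y)\in\mathcal N)>0$$
throughout the interval. But Fubini's theorem shows that this probability vanishes for almost every $\lambda$. ∎

The same argument gives a short proof of the uniqueness theorem of [DFH2], which we need later.

**Lemma 9.** Fixed points $x\ne y$ are almost surely joined by a unique geodesic.

*Proof.* If $P,P'$ are distinct geodesics from $x$ to $y$, some $P(t)$ lies outside the trace of $P'$. The union of their traces is totally disconnected. So, if the lemma fails, there are deterministic $V_1,V_2,\varepsilon$ such that the following has positive probability: $V_1$ contains the $\varepsilon$-neighbourhood of $P'$, $V$ contains that of $P$, and $P$ spends positive time in $V_2$.

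For $s,\tau>0$, let $f_\tau(s)$ be the infimum of
$$(\text{time in }V_1)+s\,(\text{time in }V_2)$$
over paths in $V$ from $x$ to $y$ that spend time at least $\tau$ in $V_2$. Apply (Dil), fixing $V_1$ and dilating $V_2$ by $\lambda$. For every $\lambda$ near $1$ we find that, with positive probability,
$$f_\tau(\lambda^\theta)=D_{V_1}(x,y)<\infty\quad\text{for some rational }\tau>0.$$
A finite $f_\tau$ is strictly increasing. So each realization admits only countably many such $\lambda$, contradicting Fubini's theorem. ∎

## 5. The lower bound on Hausdorff measure

**Lemma 10.** Let $A>0$. For each large $k$, let $j_k\in[k/2,k]$ be an integer. Suppose each level-$j_k$ cube $Q$ is declared *$k$-bad* by an event that is determined by $\mathcal E_{6Q}$ and has probability at most $k^{-A}$. Then, almost surely, every geodesic spends time $O(k^{2b+4-A\theta/d})$ in $k$-bad cubes.

*Proof.* Put $j=j_k$ and $l=\lfloor(A/d)\log_2k\rfloor$. A level-$(j-l)$ cube contains at most $k^A$ level-$j$ cubes. Split these into $7^d$ classes within which the events are independent. Each class has on average at most one bad cube. So more than $k^2$ of the cubes are bad with probability at most $Ce^{-ck^2}$. By Borel–Cantelli, in any bounded region this happens for only finitely many $k$.

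By (2), a geodesic therefore meets $O(k^{2b+2}2^{(j-l)\theta})$ bad cubes. By (U), it spends time at most $k^22^{-j\theta}$ in each. ∎

We now use the density argument of Rogers and Taylor [RT]. Fix $A$ with $2b+4-A\theta/d\le-2$. Declare a level-$k$ cube $Q$ to be $k$-bad if $Y_{3Q}>C_0\varphi(2^{-k})$. By Proposition 8, Lemma 10 applies when $C_0$ is large enough.

Let $P$ be a geodesic of length $T$. Let $G_m$ be the set of times at which $P$ is in no $k$-bad cube with $k\ge m$. Then $\operatorname{Leb}(G_m)\to T$.

Suppose a closed set $S$ meets $P(G_m)$ and has diameter in $(2^{-k-1},2^{-k}]$, with $k\ge m$. Then $S\subset3Q$ for a level-$k$ cube $Q$ that is not $k$-bad. Hence
$$\operatorname{Leb}(P^{-1}S)\le Y_{3Q}\le 2C_0\,\varphi(\operatorname{diam}S).$$
Sum over any fine cover of $P(G_m)$ and let $m\to\infty$. We conclude that, almost surely, all geodesics satisfy
$$H(P([0,T]))\ge T/(2C_0).\tag{4}$$

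## 6. Geodesics pass through every local configuration

Fix $\eta\in(0,1]$. A *site* is a point of $8\mathbb Z^d$. An *escape* from a site $z$ is a $K_3(z)$-optimal path from $K_\eta(z)$ to $K_3(z)\setminus K_2(z)^\circ$.

Let $\mathcal A$ be an event determined by $\mathcal E_{K_3}$. A site $z$ is *marked* if $\mathcal E-z\in\mathcal A$. A *passage* of a path is a time interval on which the path, run forwards or backwards, coincides with an escape from a marked site, except at countably many times.

**Lemma 11.** There is $g=g(d,\beta)$ with the following property. Let $N\ge N_0(\eta,d,\beta)$ and $M\ge N^g$ be integers, and suppose $\mathbb P(\mathcal A)\ge1/N$. With probability at least $1-CM^{2d}e^{-cN}$, every $K_{2M}$-optimal path that lies in $K_M$ and has duration at least $N^g$ has a passage.

*Proof.* We single out edges whose use forces a passage. We then show that any long path avoiding these edges can be shortened by one of them. Set
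$$h=N^8,\quad L=10hN^b,\quad r=L^{1/\theta},\quad m=\lceil r^{2d}\rceil N^2,\quad T=2Lm,$$
and choose $g$ so that $3T\le N^g$ for all $N\ge2$.

*Step 1: special edges.* Let $W=\mathbb R^d\setminus\bigcup_zK_3(z)$, where the union is over sites. Let $\Gamma_z$ be the set of pairs with one point in $K_\eta(z)$ and the other in $W$. The sets $\Gamma_z$ are disjoint, and $\nu(\Gamma_z)\le C$.

Call $z$ *ready* if it is marked, every edge from $K_2(z)$ to $K_3(z)^c$ belongs to $\Gamma_z$, and $|\mathcal E\cap\Gamma_z|\le1$. The first two conditions depend only on edges outside $\bigcup_{z'}\Gamma_{z'}$. An edge is *special* if it belongs to $\Gamma_z$ for a ready site $z$.

Let $\mathcal F$ be generated by the set of ready sites and all non-special edges. Given $\mathcal F$, the processes $\mathcal E\cap\Gamma_z$ at ready sites are independent Poisson processes, each conditioned to have at most one point. Thus a ready site $z$ has a special edge in $B\subset\Gamma_z$ with conditional probability
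$$\frac{\nu(B)}{1+\nu(\Gamma_z)}\ge c\,\nu(B).\tag{5}$$

Call a path *plain* if it uses no special edge. Special edges are longer than $2$ in sup-norm, so Lemma 6 shows that $\mathcal F$ determines the plain paths. Let $D'(x,y)$ be the infimal duration of a plain path in $K_{2M}$ from $x$ to $y$.

*Step 2: a likely event in $\mathcal F$.* With probability at least $1-CM^de^{-cN}$:

(a) every unit grid cube in $K_{2M}$ has $Y_Q\le N$;

(b) every plain path in $K_M$ of duration $L$ meets at most $N^b$ $r$-cubes;

(c) every point of $K_M$ is within sup-distance $9N^6$ of a ready site.

Statements (a) and (b) follow from Lemmas 7 and 4. For (c), fix a site $z_0$ and let $S=\{z_0+8N^3i\,e_1:0\le i<N^3\}$. For $z\in S$, consider the event that $z$ is marked and no edge joins $K_2(z)$ to $K_3(z)^c\setminus\bigcup_{z'\in S}K_2(z')$. These events depend on disjoint sets of pairs, and each has probability at least $c/N$. So more than $2N$ of them occur, except with probability $Ce^{-cN}$.

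The number of edges joining distinct cubes $K_2(z)$, $z\in S$, is Poisson with mean at most $CN^{3-6d}$. It is at most $N$, except with probability $Ce^{-cN}$. These edges then touch at most $2N$ of the cubes, so some site of $S$ is ready. A union bound over $z_0$ proves (c).

Condition on $\mathcal F$ and assume (a)–(c). For large $N$, (a) gives
$$D'(x,y)\le h\qquad\text{for }x,y\in K_{2M}\text{ with }|x-y|_\infty\le10N^6.\tag{6}$$

*Step 3: shortcuts.* Let $Q,Q'\subset K_M$ be unit grid cubes. Suppose there is a plain path $P_0$ in $K_M$ from $Q$ to $Q'$, of duration $T$, with $D'(P_0(0),P_0(T))=T$. Fix one such path. It is deterministic under our conditioning.

Consider the windows $[2iL,(2i+1)L]$ for $0\le i<m$. Each contains $N^b+1$ times spaced $10h$ apart. By (b), it contains times $s_i,s_i'$ with
$$s_i'-s_i\ge10h,\qquad |P_0(s_i)-P_0(s_i')|_\infty\le r.$$
Choose a ready site $z_i$ within sup-distance $9N^6$ of $P_0(s_i)$, and a unit cube $W_i\subset W\cap K_{10}(P_0(s_i'))$.

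The sites $z_i$ are distinct. Otherwise (6) would give $D'(P_0(s_i),P_0(s_j))\le2h<|s_i-s_j|$ for some $i\ne j$, contradicting the choice of $P_0$.

By (5), the events that a special edge joins $K_\eta(z_i)$ to $W_i$ are independent, each with probability at least $c\eta^dr^{-2d}$. For large $N$, at least one occurs, except with probability $e^{-N}$.

By (6), such an edge replaces a piece of $P_0$ of duration at least $10h$ at a cost of at most $2h$. Changing the two endpoints within $Q$ and $Q'$ costs at most another $2h$. Therefore
$$D_{K_{2M}}(x,y)\le T-6h\qquad\text{for all }x\in Q,\ y\in Q'.$$
Except with probability $CM^{2d}e^{-N}$, this holds for every pair $Q,Q'$ for which a path $P_0$ exists. In that case no plain path in $K_M$ of duration $T$ is $K_{2M}$-optimal, since such a path would itself be a candidate for $P_0$.

*Step 4: a special edge gives a passage.* Let $P$ be as in the statement. By Step 3, it uses a special edge at some time $t\in[T,2T]$. Let $z$ be the corresponding site, and suppose first that $P(t)\in K_\eta(z)$.

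By optimality and (6), $P$ leaves $K_2(z)^\circ$ before time $3T$. The special edge is the only edge from $K_2(z)$ to $K_3(z)^c$, and $P$ cannot use it again. So $P$ stays in $K_3(z)$ from time $t$ up to and including its first exit from $K_2(z)^\circ$. This piece is an escape from $z$. If instead $P(t-)\in K_\eta(z)$, apply the same argument backwards in time. ∎

A *level-$k$ passage* is a time interval that becomes a passage when space and the configuration are magnified by $2^k$, and time by $2^{k\theta}$. Put
$$\alpha=\frac1{3g},\qquad w_k=k^{1/2}2^{-k\theta}.$$

**Proposition 12.** Let $\mathcal A_k$ be events determined by $\mathcal E_{K_3}$, with $\mathbb P(\mathcal A_k)\ge k^{-\alpha}$ for large $k$. Almost surely, for every geodesic $P$ of length $T$, the measure of
$$\{t\in[0,T-w_k]:\ [t,t+w_k]\text{ contains no level-}k\text{ passage for }\mathcal A_k\}$$
is negligible in $k$.

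*Proof.* Put $l=\lceil(\log k)^2\rceil$, $N=\lfloor k^{1/(2g)}\rfloor$ and $M=3\cdot2^{2l-1}$. If $Q$ has level $k-2l$, magnification by $2^k$ turns $3Q$ into a translate of $K_M$ centred at a site. Declare $Q$ to be $k$-bad if the conclusion of Lemma 11 fails there for $\mathcal A_k$. This event is determined by $\mathcal E_{6Q}$ and has negligible probability. By Lemma 10, $P$ spends negligible time in $k$-bad cubes.

By (2) and (U), $P$ uses $O(k^{2b+2}2^{(k-l)\theta})$ edges longer than $2^{-(k-l)}$. So the set of $t$ for which it uses one during $[t,t+w_k]$ has measure $O(k^{2b+3}2^{-l\theta})$. This is also negligible.

Take any other $t$, and let $Q\ni P(t)$ have level $k-2l$. By (3), for large $k$,
$$\operatorname{diam}_\infty P([t,t+w_k])\le4k^{2b}2^{-(k-l)}\le2^{-(k-2l)}.$$
Thus this piece stays in $3Q$. Its magnified duration is $k^{1/2}\ge N^g$, and $Q$ is not $k$-bad. Hence it contains a level-$k$ passage. ∎

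## 7. Proof of Theorem 1

We need a deterministic tiling lemma.

**Lemma 13.** Let $\tau>0$, and let $\mathcal J_k$ be families of closed subintervals of $[0,T]$ of length at least $\tau2^{-k\theta}$. Let $E_k$ be the set of $t\in[0,T-w_k]$ such that $[t,t+w_k]$ contains no member of $\mathcal J_k$. Suppose $\operatorname{Leb}(E_k)$ is negligible.

Then for each large $n$ there are finitely many intervals from $\bigcup_{n\le k\le2n}\mathcal J_k$, with disjoint interiors, whose complement $R_n$ has $O(2^{2n\theta})$ components and measure negligible in $n$.

*Proof.* We select intervals successively at the levels $k_i=n+i\lceil n^{1/4}\rceil\le2n$. At level $k_i$, cut each component of the uncovered set into blocks of length $2w_{k_i}$ and one shorter leftover piece.

For $i=0$ there is one component. For $i\ge1$ there are $O(2^{k_{i-1}\theta})$, by the lower bound on the lengths of the intervals already chosen. So the leftover pieces have total length $O(n^{1/2}2^{-\theta n^{1/4}})$.

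Choose a member of $\mathcal J_{k_i}$ in each block that contains one. It covers a fraction at least $\tau/(3\sqrt n)$ of the block. Every other block has its first half in $E_{k_i}$.

Each stage therefore multiplies the uncovered measure by at most $\exp(-\tau/(3\sqrt n))$, up to an additive error that is negligible uniformly in $i$. The number of stages is of order $n^{3/4}$, so $\operatorname{Leb}(R_n)$ is negligible. The bound on the number of components follows as above. ∎

### Finiteness

Take $\eta=1$. Let $\mathcal A_k$ be the event that every path in $K_3$ from $K_1$ to $K_3\setminus K_2^\circ$ has duration at least $c_1(\log k)^{1/p}$. By Proposition 8, we can fix $c_1>0$ so that $\mathbb P(\mathcal A_k)\ge k^{-\alpha}$ for large $k$.

Let $P$ be a geodesic of length $T$, and let $\mathcal J_k$ be its level-$k$ passages. For $J\in\mathcal J_k$,
$$\operatorname{diam}P(J^\circ)\le6\sqrt d\,2^{-k},\qquad |J|\ge c_1(\log k)^{1/p}2^{-k\theta}.$$
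Hence $\varphi(\operatorname{diam}P(J^\circ))\le C|J|$. Apply Proposition 12 and Lemma 13. The images of the interiors of the selected intervals have total $\varphi$-weight at most $CT$.

The remaining times are covered by $O(\operatorname{Leb}(R_n)2^{3n\theta}+2^{2n\theta})$ intervals of length $2^{-3n\theta}$. By (U), the image of each is covered by $(3n)^{2b}$ level-$3n$ cubes. These cubes have total $\varphi$-weight
$$O\big(n^{2b+1}(\operatorname{Leb}(R_n)+2^{-n\theta})\big)\longrightarrow0.$$
All the covering sets have diameter $O(2^{-n})$. Thus, almost surely, all geodesics satisfy
$$H(P([0,T]))\le CT.\tag{7}$$

### The constant

**Lemma 14.** For each $\varepsilon>0$ there are $\eta\in(0,1]$, $\tau>0$ and $\kappa_\varepsilon\ge0$ such that the following event $\mathcal A$ has positive probability. Every escape $P$ from $0$ has a time interval $J$, between two of its jumps, with
$$|J|\ge\tau,\qquad H(P(J))/|J|\in[\kappa_\varepsilon,\kappa_\varepsilon+\varepsilon].\tag{8}$$

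*Proof.* Fix three distinct points of $K_1^\circ$, one of them $0$. Almost surely they are at positive $D$-distance from each other and from $(K_2^\circ)^c$. So we can fix $\delta>0$, small disjoint cubes $Q_0=K_\eta,Q_1,Q_2\subset K_1$ about these points, and a fine tiling of $K_3\setminus K_2^\circ$ by cubes $Q_3,\dots,Q_m$, such that the following event $G$ has positive probability:

- $Y_{Q_i}\le\delta$ for all $i$;
- the four sets $Q_0,Q_1,Q_2,(K_2^\circ)^c$ are at mutual $D$-distances greater than $4\delta$.

Form $\mathcal E^+$ by adding edges with independent uniform endpoints: one from $Q_0$ to $Q_1$, one from $Q_1$ to $Q_2$, and one from $Q_2$ to each $Q_i$ with $i\ge3$. Let $u,v\in Q_1$ be the endpoints of the first and second of these. By the Mecke formula, the law of $\mathcal E^+$ is absolutely continuous with respect to that of $\mathcal E$.

On $G$, every $\mathcal E^+$-escape from $0$ has duration at most $4\delta$. Cut it at the new edges it uses. By Lemma 6 the pieces are $\mathcal E$-paths, so none joins two different sets among the four above. No edge is used twice. The escape must therefore arrive at $u$ by the first new edge, follow an $\mathcal E$-path to $v$, and leave by the second.

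The $\mathcal E$-geodesic $\gamma$ from $u$ to $v$ is almost surely unique by Lemma 9. Its length is at most $\delta$, so it stays in $K_2$. By optimality, the piece of the escape from $u$ to $v$ is $\gamma$.

Thus, on $G$, all escapes contain the same geodesic $\gamma$. It has positive length, and finite $H$-measure by (7). By countable additivity, for some $\tau$ and $\kappa_\varepsilon$ there is positive probability that $G$ holds and $\gamma$ satisfies (8). Hence $\mathbb P(\mathcal E^+\in\mathcal A)>0$, and so $\mathbb P(\mathcal E\in\mathcal A)>0$. ∎

By (Loc), Proposition 12 applies with $\mathcal A_k=\mathcal A$. Since $\varphi(\lambda r)/\varphi(r)\to\lambda^\theta$ as $r\to0$, dilating a set by $\lambda$ multiplies its $H$-measure by $\lambda^\theta$. The ratio in (8) is therefore unchanged by magnification.

Consequently, almost surely, for every geodesic $P$ of length $T>0$, Lemma 13 applies to
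$$\mathcal J_k=\big\{J:\ |J|\ge\tau2^{-k\theta},\ H(P(J))/|J|\in[\kappa_\varepsilon,\kappa_\varepsilon+\varepsilon]\big\}.$$
The map $P$ is injective, and the image of an interval differs from a compact set by a countable set. So $H(P(\cdot))$ is additive over intervals with disjoint interiors. Applying (7) to the components of $R_n$ gives $H(P(R_n))\le C\operatorname{Leb}(R_n)\to0$. Hence
$$H(P([0,T]))/T\in[\kappa_\varepsilon,\kappa_\varepsilon+\varepsilon].$$

Almost surely this holds for all nontrivial geodesics and all $\varepsilon=1,\frac12,\frac13,\dots$. These deterministic intervals therefore have exactly one common point $\kappa$. By (4) and (7), $0<\kappa<\infty$. This proves Theorem 1. ∎

## 8. Proof of Theorem 3

**Part (a).** By Lemma 9 and the Mecke formula, almost surely the following holds for all distinct edges $e,f$. The configuration $\mathcal E\setminus\{e,f\}$ is regular, and it has a unique geodesic from each endpoint of $e$ to each endpoint of $f$.

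Replace $P|_{[s,t]}$ by any geodesic with the same endpoints, obtaining a geodesic $P'$. The trace of $P$ is totally disconnected, so $P$ jumps in every time interval. Pick edges $e,f$ that it uses at times $s_0\in(0,s)$ and $t_0\in(t,T)$.

Between these times, both $P$ and $P'$ run from $P(s_0)$ to $P(t_0-)$ without using $e$ or $f$. By Lemma 6 and monotonicity, both pieces are geodesics for $\mathcal E\setminus\{e,f\}$. So they coincide.

**Part (b).** We show that, near every point, a bounded number of edges intercepts all outgoing geodesics. Fix $z$, and put $r_j=8^{-j}$ and $V_j=K_{4r_j}(z)\setminus K_{r_j}(z)^\circ$. Define:

- $I_j$, the number of edges longer than $r_j/2$ that touch $K_{4r_j}(z)$;
- $Z_j$, the least size of a set of edges such that every $V_j$-optimal path of sup-norm diameter at least $r_j$ uses one of them.

Consider a geodesic from $K_{r_j}(z)^\circ$ to $K_{4r_j}(z)^c$. If it uses no edge counted by $I_j$, it has a piece in $V_j$ of sup-norm diameter at least $r_j$. So one set of at most $I_j+Z_j$ edges intercepts all such geodesics.

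The duration of a $V_j$-optimal path is at most $\sum_QY_Q<\infty$, where the sum is over cubes tiling $V_j$. By (3), for some random $k$, all the paths in the definition of $Z_j$ use an edge longer than $2^{-k}$. There are finitely many such edges in $V_j$, so $Z_j<\infty$. The sets $V_j$ are disjoint, so the $Z_j$ are i.i.d. Hence, for $\Lambda>0$,
$$\mathbb P\big(\#\{j\in(n,2n]:Z_j>\Lambda\}\ge n/2\big)\le2^n\,\mathbb P(Z_0>\Lambda)^{n/2}.\tag{9}$$

For a pair $e$, let $q(e)$ be the number of $j\in(n,2n]$ for which $I_j$ would count $e$. If $q(e)\ge i$ and $j$ is the first such index, then $e$ is longer than $r_j/2$ and touches $K_{4r_{j+i-1}}(z)$. Thus $\nu(q\ge i)\le Cn8^{-di}$. It follows that
$$\mathbb E\exp\Big(\sum_{n<j\le2n}I_j\Big)=\exp\int(\exp(q)-1)\,d\nu\le \exp(Cn),$$
and therefore
$$\mathbb P\big(\#\{j\in(n,2n]:I_j>\Lambda\}\ge n/2\big)\le \exp(Cn-\Lambda n/2).\tag{10}$$

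Fix $\Lambda=\Lambda(d,\beta)$ so that (9) and (10) are both at most $8^{-3dn}$. Take a union bound over $z\in r_{2n}\mathbb Z^d$ in a bounded region, and apply Borel–Cantelli. Almost surely, for every $x\in\mathbb R^d$ and all large $n$, a grid point $z$ nearest to $x$ has an index $j\in(n,2n]$ with $I_j+Z_j\le2\Lambda$. Note that $x\in K_{r_j}(z)^\circ$.

Consider finitely many nontrivial geodesics with $P(0)=x$ whose projections are disjoint after time $0$. For large $n$ they all leave $K_{4r_j}(z)$, and no two use the same edge. So there are at most $2\Lambda$ of them. A point of $X$ has at most two representatives, so at most $4\Lambda$ such geodesics start from it.

By (a), two geodesics from the same point of $X$ that meet at two interior times agree in between. Hence they either agree near time $0$ or are disjoint on some interval $(0,\varepsilon]$. So there are at most $4\Lambda$ germs of geodesics at each point of $X$. By (a) again, a geodesic between two given points is determined by its germs at the two ends. There are therefore at most $16\Lambda^2$ such geodesics. ∎
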